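\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\begin{document}

\title[Multivariable extensions of orthogonal polynomials]{The orthogonal polynomials that have a multivariable extension of Jack or Macdonald type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33C52; Secondary 33D52, 42C05}
\keywords{Multivariable orthogonal polynomials, Jack polynomials, Macdonald polynomials, Bessel polynomials}

\begin{abstract}
The classical orthogonal polynomials, including the Bessel and Askey--Wilson polynomials, have multivariable generalisations whose leading terms are Jack or Macdonald polynomials. We determine all sequences of orthogonal polynomials with this property. We assume orthogonality and a multivariable form of the three-term recurrence, but no differential or difference equation. The answer is an explicit family of recurrence coefficients with eight parameters, compared with four for the Askey--Wilson polynomials. Its members extend to any number of variables, with explicit normalisation factors. In the Jack case, the only members with bounded recurrence coefficients are the Jacobi and Bessel polynomials.
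\end{abstract}

\maketitle

\section{Introduction}
A sequence of monic polynomials $p_m$ of degree $m$ is orthogonal with respect to a moment functional, with non-zero norms, if and only if
\begin{equation}\label{ttr}
	xp_m = p_{m+1} + b_mp_m + c_mp_{m-1},\qquad c_0=0,\quad c_m\neq 0\quad (m\geq 1).
\end{equation}
Special families are traditionally singled out by a second equation. A differential equation of order two leads to the Hermite, Laguerre, Jacobi and Bessel polynomials \cite{Boc29,KF49}, and duality leads to the Askey--Wilson polynomials \cite{Leo82}. The problem for differential equations of arbitrary order was recently solved by Castillo and Shapiro \cite{CS26}.

The classical families also have symmetric multivariable generalisations, whose terms of highest degree are Jack polynomials with parameter $\kappa$ or Macdonald polynomials with parameters $(q,t)$. These have been constructed family by family; see e.g.~Koornwinder \cite{Koo92}, Baker and Forrester \cite{BF97}, Stokman and Koornwinder \cite{SK97} and van Diejen \cite{vD99}. Halln\"as \cite{Hal08a,Hal08b} added the Bessel polynomials to the list, and obtained an orthogonality relation for them with respect to a moment functional. When $\kappa=1$ or $t=q$, a determinant produces such a generalisation of \emph{every} sequence \eqref{ttr}; cf.~\cite{BSX95}. For other parameter values, the question is which sequences have one.

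The purpose of this paper is to answer this question. We prove that a generalisation to three variables, for a single value of $\kappa$, forces $b_m$ and $c_m$ to be given by explicit formulae involving two quartic polynomials. Conversely, these formulae yield a generalisation to any number of variables for all but countably many $\kappa$. The Askey scheme and its $q$-analogue only use polynomials of degree two, so the known list is far from complete.

The first of these two results is the main one and, to our knowledge, it is new. The closest results that we know of characterise the leading terms rather than the orthogonal polynomials: Kerov's characterisation of Macdonald polynomials \cite{Ker92} and Okounkov's of interpolation polynomials \cite{Oko98}. The second result owes much to earlier work. The commuting operators that we use are degenerations of van Diejen's elliptic operators \cite{vD94}, whose integrability was proved by Komori and Hikami \cite{KH97}. Our construction of them follows ideas of Rains \cite{Rai20}. The restriction of such operators to partitions appears in van Diejen and G\"orbe \cite{vDG22}.

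We close this introduction by noting what is not done here. We do not show that the multivariable generalisation of a given sequence is unique, we do not compute weight functions, and we exclude the case in which $q$ is a root of unity.

\section{Multivariable extensions and normalisation factors}\label{statements}
In this section we recall what we need about Jack and Macdonald polynomials, define multivariable extensions, and state our results.

\subsection{Jack and Macdonald polynomials}
Let $\mathbb{N}=\{0,1,\ldots\}$. We write $\mathscr{P}_n$ for the set of partitions with at most $n$ parts, $\Lambda_n$ for the algebra of symmetric polynomials in $x_1,\ldots,x_n$, and $e_r$ for the elementary symmetric polynomials. The unit vectors of $\mathbb{Z}^n$ are denoted by $\varepsilon_i$, and we put $\varepsilon_I=\sum_{i\in I}\varepsilon_i$ and $|\nu|=\sum_i|\nu_i|$.

In order to treat both cases at once we fix $\eta,\kappa\in\mathbb{C}$ and set
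\begin{equation*}
	[s]=\frac{\sinh \eta s}{\eta},\qquad q=e^{2\eta},\qquad t=q^\kappa,
\end{equation*}
with $[s]=s$ if $\eta=0$. We assume throughout that
\begin{equation}\label{standing}
	[k+l\kappa]\neq 0\quad\big((k,l)\in\mathbb{N}^2\setminus\{(0,0)\}\big),\qquad [l(1-\kappa)]\neq 0\quad (l=1,2,\ldots).
\end{equation}
For $\eta=0$ this means that $\kappa\neq 1$ and that $\kappa$ is not a non-positive rational number. We call a function of $s$ \emph{rational} if it is a rational function of $s$ (for $\eta=0$) or of $q^s$ (for $\eta\neq0$). A rational function that vanishes at infinitely many points of a set $s_0+\mathbb{Z}$ is zero. An important example is
\begin{equation*}
	F(u)=\frac{[u+\kappa][u+1-\kappa]}{[u][u+1]}=1+\frac{\tau}{[u][u+1]},\qquad \tau=[\kappa][1-\kappa]\neq0,
\end{equation*}
which satisfies $F(-u-1)=F(u)$.

Let $P_\lambda$ be the monic Jack polynomial with Stanley's parameter $\alpha=1/\kappa$ if $\eta=0$, and the monic Macdonald polynomial $P_\lambda(x;q,t)$ otherwise. With $s_i=\lambda_i+\kappa(n-i)$, the Pieri formula \cite[Sections VI.6 and VI.10]{Mac95} reads
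\begin{equation}\label{pieri}
	e_rP_\lambda=\sum_{|I|=r}\psi_I(\lambda)P_{\lambda+\varepsilon_I},\qquad \psi_I(\lambda)=\prod_{j<i,\ i\in I,\ j\notin I}F(s_i-s_j).
\end{equation}
The sum is over those $I$ for which $\lambda+\varepsilon_I\in\mathscr{P}_n$. By \eqref{standing}, the coefficients are finite and non-zero.

\subsection{Multivariable extensions}
For $\lambda\in\mathscr{P}_k$ we write $\bar\lambda=(\lambda_2,\ldots,\lambda_k)$.

\begin{definition}\label{extDef}
An \emph{extension of $(p_m)$ to $n$ variables} consists of bases $(Y_\lambda)_{\lambda\in\mathscr{P}_k}$ of $\Lambda_k$, for $k=1,\ldots,n$, with $Y_{(m)}(x_1)=p_m(x_1)$ and the following properties.
\begin{enumerate}
\item[(E1)] $Y_\lambda=P_\lambda+{}$terms of lower degree.
\item[(E2)] $Y_\lambda(x_1,\ldots,x_k)=x_1^{\lambda_1}Y_{\bar\lambda}(x_2,\ldots,x_k)+{}$terms of lower degree in $x_1$.
\item[(E3)] There is a linear functional $\mathscr{M}_k$ on $\Lambda_k$ such that $\mathscr{M}_k(1)=1$ and $\mathscr{M}_k(Y_\lambda Y_\mu)=h_\lambda\delta_{\lambda\mu}$ with $h_\lambda\neq0$.
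\item[(E4)] $e_rY_\lambda$ is a linear combination of the $Y_\mu$ for which $\mu$ is obtained from $\lambda$ by changing at most $r$ parts, each by $\pm1$.
\end{enumerate}
\end{definition}

Property (E4) is the multivariable form of \eqref{ttr}. It holds for the determinants mentioned in the introduction, and it is the shape of the known recurrence relations for the Koornwinder polynomials and their limits \cite{vD96,Sah99,vD99}, including the multivariable Bessel polynomials \cite{Hal08a}.

We shall work with the matrices $E_r=E_r^{(k)}$ defined by $e_rY_\lambda=\sum_\mu E_r(\lambda,\mu)Y_\mu$, where $E_0$ is the identity.

\begin{lemma}\label{matrixLemma}
Matrices $E_r^{(k)}$, $1\leq r\leq k\leq n$, arise from an extension of $(p_m)$ if and only if $E_1^{(1)}$ is the matrix of \eqref{ttr}, the matrices with the same $k$ commute, and
\begin{enumerate}
\item[(M1)] $E_r(\lambda,\lambda+\nu)=0$ unless $\nu\in\{0,\pm1\}^k$ and $|\nu|\leq r$;
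\item[(M2)] $E_r(\lambda,\lambda+\varepsilon_I)=\psi_I(\lambda)$ for $|I|=r$;
\item[(M3)] $E_r(\lambda,\mu)h_\mu=E_r(\mu,\lambda)h_\lambda$ for some non-zero $h_\lambda$ with $h_0=1$;
\item[(M4)] $E_r^{(k)}(\lambda,\mu)=E^{(k-1)}_{r-1}(\bar\lambda,\bar\mu)$ if $k\geq2$ and $\mu_1=\lambda_1+1$.
\end{enumerate}
The numbers $h_\lambda$ in {\rm (M3)} are those in {\rm (E3)}.
\end{lemma}

\subsection{Statement of main results}
We consider non-constant functions
\begin{equation*}
	X(s)=\alpha_0+\alpha_1[2s]+\alpha_2[s]^2.
\end{equation*}
Up to an affine transformation, $X(s)$ is $s$ (if $\eta=0$), $q^{\pm s}$ (if $\eta\neq 0$), or $[s+\sigma]^2$ for some $\sigma$. Given polynomials $B$ and $C$ of degree at most four, we put $R(s)=B(X(s))^2-X'(s)^2C(X(s))$ and
\begin{equation}\label{bc}
	b(s)=\frac{1}{[1]}\int_s^{s+1}\frac{B(X(y))}{X'(y)^2}\,dy,\qquad
	c(s)=\frac{R(s)}{4X'(s-\frac12)X'(s)^2X'(s+\frac12)}.
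\end{equation}
The integrand has no residues, and $b$ and $c$ are rational.

\begin{definition}
The sequence \eqref{ttr} is of \emph{quartic type} if there are $X$, $B$ and $C$ as above, with $R(0)=0$ and $X'(j/2)\neq0$ for $j=2,3,\ldots$, such that
\begin{equation*}
	b_m=b(m)\quad(m\geq0),\qquad c_m=c(m)\quad(m\geq1),
\end{equation*}
apart from two modifications. If $X'(\frac12)=0$, then $c_1=2c(1)$. If $X'(0)=0$, then $b_0=b(0)+\beta$, where $\beta$ is either square root of $c(0)$.
\end{definition}

The modifications are the ones required by continuity in the parameters. They already occur for the Jacobi polynomials whose two parameters add up to $-1$ or $0$. We can now state our main result.

\begin{theorem}\label{necThm}
If $(p_m)$ has an extension to three variables, then it is of quartic type.
\end{theorem}

In order to state the converse we put
\begin{equation*}
	\Phi(w)=\frac{X'(\frac{w+\kappa}{2})X'(\frac{w+1-\kappa}{2})}{X'(\frac w2)X'(\frac{w+1}{2})}.
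\end{equation*}
Thus $\Phi(w)=F(w+2\sigma)$ if $X(s)=[s+\sigma]^2$, and $\Phi=1$ in the other cases.

\begin{theorem}\label{exThm}
Let $(p_m)$ be of quartic type, and assume that
\begin{equation}\label{adm}
\begin{aligned}
	X'\big((j+l\kappa)/2\big)&\neq0 &&(j\geq0,\ 1\leq l\leq 2n-2),\\
	R(j+l\kappa)&\neq0 &&(j\geq1,\ 1\leq l\leq n-1),
\end{aligned}
\end{equation}
for integers $j$ and $l$. Then $(p_m)$ has an extension to $n$ variables with
\begin{multline}\label{norms}
	h_\lambda=\prod_{i=1}^n\prod_{k=1}^{\lambda_i}c\big(k+\kappa(n-i)\big)\\
	\times\prod_{1\leq i<j\leq n}\Bigg(\prod_{k=0}^{\lambda_i-\lambda_j-1}F\big(k+\kappa(j-i)\big)\prod_{k=1}^{\lambda_i+\lambda_j}\Phi\big(k+\kappa(2n-i-j)\big)\Bigg),
\end{multline}
where $c(k)$ is to be read as $c_k$ for $i=n$.
\end{theorem}

Being of quartic type does not depend on $\kappa$, and for fixed $\eta$ the conditions \eqref{standing} and \eqref{adm} exclude only countably many $\kappa$. Hence an extension to three variables for one $\kappa$ implies the existence of extensions to any number of variables for all but countably many $\kappa$.

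The next result applies, in particular, to every positive measure with compact infinite support.

\begin{corollary}\label{boundedCor}
Let $\eta=0$ and let $b_m$ and $c_m$ be bounded. Then $(p_m)$ has an extension to three variables for some $\kappa$ if and only if, up to an affine change of variable, it is a sequence of Jacobi or Bessel polynomials (with complex parameters).
\end{corollary}

\begin{remark}
Up to affine changes of $x$, the sequences of quartic type depend on eight parameters. The Askey--Wilson polynomials and their limits are obtained with $B$ and $C$ of degree at most two. For the Bessel polynomials with parameter $a$ we have $\eta=0$, $\sigma=a/2-1$ and
\begin{equation*}
	c(s)=-\frac{4s(s+a-2)}{(2s+a-3)(2s+a-2)^2(2s+a-1)}.
\end{equation*}
In this case $(-2)^nh_\lambda$ is the normalisation factor in Theorem 2.1 of \cite{Hal08b}.
\end{remark}

\begin{remark}
For $\eta=0$ and $X(s)=s$ the definition says that $b_m=\int_m^{m+1}B$ and $4c_m=B(m)^2-C(m)$. This includes the polynomials of Stieltjes and Carlitz \cite{Car60}, for instance those with
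\begin{equation*}
	b_m=(2m+1)^2+4k^2m^2,\qquad c_m=4k^2m^2(2m-1)^2,\qquad 0<k<1.
\end{equation*}
It also includes the quartic birth and death polynomials of Berg and Valent \cite{BV94}, for which $B=2u^4-6u^2+\frac85$ and $c=u^2(u^2-1)^2(u^2-4)$ with $u=4s-1$. Neither family belongs to the Askey scheme. By Theorem \ref{exThm}, both extend to any number of variables for all positive $\kappa\neq1$, with $h_\lambda>0$.
\end{remark}

\section{Proofs}
We first prove Lemma \ref{matrixLemma} and work out the commutation relations in two variables. We then construct commuting difference operators and prove Theorem \ref{exThm}. An identity obtained along the way is used in the proof of Theorem \ref{necThm}.

Given $X$, we use the notation
\begin{equation*}
	\omega(y)=\frac{X'(y)^2}{X'(y-\frac12)X'(y+\frac12)},\qquad \mathscr{U}=\Big\{\frac{B(X)}{X'^2}:\deg B\leq4\Big\},\qquad \mathscr{H}=\omega\,\mathscr{U}.
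\end{equation*}
Both spaces have dimension five and contain the constants. For $X=y$ they consist of the polynomials of degree at most four, and for $X=q^{\pm y}$ they are spanned by $q^{jy}$, $|j|\leq2$. For $X=[y]^2$ they consist of the even rational functions that grow at most like $y^6$ (if $\eta=0$) or $q^{\pm2y}$ (if $\eta\neq0$) and have only the following poles: at most double ones at the zeros of $[2y]$ in the case of $\mathscr{U}$, and at most simple ones at the zeros of $[2y\pm1]$ in the case of $\mathscr{H}$. (The spaces $\mathscr{U}$ are degenerate forms of Inozemtsev's external potentials \cite{Ino89}.) It follows that
\begin{equation*}
	S\mapsto\bar S,\qquad \bar S(y)=\frac{1}{[1]}\int_{y-1/2}^{y+1/2}S,
\end{equation*}
maps $\mathscr{U}$ to $\mathscr{H}$. It is injective, hence bijective. With $S=B(X)/X'^2$ and $Q=C(X)/X'^2$, the formulae \eqref{bc} become
\begin{equation*}
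	b(s)=\bar S(s+\tfrac12),\qquad c=\tfrac14\omega(S^2-Q).
\end{equation*}

\subsection{Proof of Lemma \ref{matrixLemma}}
Given an extension, (M1)--(M3) follow from (E4), (E1) and (E3). Comparing coefficients of $x_1^{\lambda_1+1}$ in $e_rY_\lambda$ gives (M4).

Conversely, the matrices make the vector space with basis $(\mathsf{y}_\lambda)$ a $\Lambda_k$-module, filtered by $|\lambda|$. By (M1), (M2) and \eqref{pieri}, the associated graded module is $\Lambda_k$. Hence $f\mapsto f\mathsf{y}_0$ is an isomorphism, and the preimages $Y_\lambda$ of the $\mathsf{y}_\lambda$ satisfy (E1) and (E4). By (M3), multiplication operators are symmetric for the bilinear form $\langle Y_\lambda,Y_\mu\rangle=h_\lambda\delta_{\lambda\mu}$. This gives (E3) with $\mathscr{M}_k(f)=\langle f,1\rangle$.

The polynomials of degree at most $j$ in $x_1$ are spanned by products of at most $j$ of the $e_r$. They therefore lie in the span of the $Y_\mu$ with $\mu_1\leq j$, and the two spaces have the same dimension. Let $Z_\lambda$ be the coefficient of $x_1^{\lambda_1}$ in $Y_\lambda$. By (M4), $Z_\lambda$ depends only on $\bar\lambda$ and satisfies the same recurrence relations as $Y_{\bar\lambda}$. Since $Z_0=1$, we obtain (E2). \qed

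\subsection{Commutation relations in two variables}
We regard $E_r$ as the difference operator $\sum_\nu E_r(\lambda,\lambda+\nu)T^\nu$, where $T^\nu=\prod_iT_i^{\nu_i}$ shifts $\lambda$ by $\nu$, and we write $\Delta_i=T_i-1$. Fix $\rho\in\mathbb{C}$, and for $\lambda=(k,m)$ put
\begin{equation*}
	y_1=k+\kappa+\rho,\qquad y_2=m+\rho,\qquad u=y_1-y_2,\qquad w=y_1+y_2.
\end{equation*}
Given a function $\phi$, we define
\begin{equation*}
	\mathscr{L}[f,g](y_1,y_2)=\sum_{j=-1}^1\big(\ell_j(y_1,y_2)f(y_1+j)-\ell_j(y_2,y_1)g(y_2+j)\big),
\end{equation*}
where
\begin{gather*}
	\ell_1(y_1,y_2)=F(u+1)-\phi(w+1),\qquad \ell_{-1}(y_1,y_2)=F(u-2)-\phi(w-2),\\
	\ell_0(y_1,y_2)=\phi(w)+\phi(w-1)-F(u)-F(u-1).
\end{gather*}
Note that $\mathscr{L}[1,1]=0$.

\begin{lemma}\label{twoVarLemma}
Consider an extension to two variables, and let $d(k,m)=E_1(\lambda,\lambda)$. Suppose that $E_1(\lambda,\lambda-\varepsilon_2)=c_m\phi(w-1)$ when $m\geq1$ and $k-m$ is large. Then there are sequences $\tilde b_k$ and $\tilde c_k$ such that, for $m\geq0$ and $k-m$ large,
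\begin{align}
	d(k+1,m+1)-d(k,m)&=F(u)(\tilde b_{k+1}-b_m)+F(u-1)(b_{m+1}-\tilde b_k),\label{I}\\
	d(k+1,m)-d(k,m+1)&=\phi(w+1)(\tilde b_{k+1}-b_{m+1})+\phi(w)(b_m-\tilde b_k).\label{II}
\end{align}
Regard $\tilde b_k$, $b_m$, $\tilde c_k$ and $c_m$ as functions of $y_1$, $y_2$, $y_1-\frac12$ and $y_2-\frac12$, respectively. Then also
\begin{align}
	\mathscr{L}[\tilde b,b](y_1,y_2)&=0 &&(m\geq1),\label{Z}\\
	\mathscr{L}[\tilde c,c](y_1+\tfrac12,y_2+\tfrac12)&=\Delta_1(\tilde b_k\Delta_2d)-\Delta_2(b_m\Delta_1d) &&(m\geq0).\label{W}
\end{align}
\end{lemma}

\begin{proof}
By (M2) and (M3), $h_\lambda/h_{\lambda-\varepsilon_2}=c_m\phi(w-1)/F(u)$. Hence $h_\lambda/h_{\lambda-\varepsilon_1}=\tilde c_kF(u-1)\phi(w-1)$ with $\tilde c_k$ independent of $m$. The coefficient of $T_2^2$ in $[E_1,E_2]=0$ shows that $E_2(\lambda,\lambda+\varepsilon_2)=\tilde b_kF(u-1)$ with $\tilde b_k$ independent of $m$. Using (M3) and (M4) we find
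\begin{align*}
	E_1&=T_1+F(u-1)T_2+d+\tilde c_kF(u-1)\phi(w-1)T_1^{-1}+c_m\phi(w-1)T_2^{-1},\\
	E_2&=T_1T_2+b_mT_1+c_mT_1T_2^{-1}+\tilde b_kF(u-1)T_2+d'+\tilde b_kc_m\phi(w-1)T_2^{-1}\\
	&\quad+\tilde c_kF(u-1)F(u-2)T_1^{-1}T_2+\cdots,
\end{align*}
where $d'$ is a function and the dots stand for terms in $T_1^{-1}$ and $T_1^{-1}T_2^{-1}$. The coefficients of $T_1T_2$ and $T_1T_2^{-1}$ in $[E_1,E_2]=0$ give \eqref{I} and \eqref{II}. These equations express $d(k+1,m)-d(k-1,m)$ in two ways, through $(k,m+1)$ and through $(k,m-1)$, and the comparison is \eqref{Z}. The coefficients of $T_1$ and $T_2$ give
\begin{align*}
	\Delta_1d'&=b_m\Delta_1d+c_{m+1}\big(\phi(w+1)-F(u-1)\big)-c_m\big(\phi(w-1)-F(u+1)\big),\\
	\Delta_2d'&=\tilde b_k\Delta_2d+\tilde c_{k+1}\big(\phi(w+1)-F(u)\big)-\tilde c_k\big(\phi(w-1)-F(u-2)\big).
\end{align*}
Eliminating $d'$ yields \eqref{W}.
\end{proof}

\subsection{Commuting difference operators}\label{opSec}
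In this subsection $0<|q|<1$, $t\notin q^{\mathbb{Z}}$, and $T^\nu$ acts on functions of $z\in(\mathbb{C}^*)^n$ by $z\mapsto q^\nu z$. Let $\Pi$ be a polynomial of degree eight with simple non-zero roots, none of the form $\pm q^{j/2}$ with $j\in\mathbb{Z}$. We put
\begin{equation*}
	v(z)=t^{-1/2}\frac{1-tz}{1-z},\qquad V(z)=\frac{z^{-2}\Pi(z)}{(1-z^2)(1-qz^2)}.
\end{equation*}
For the roots $\alpha=\pm\varepsilon_i$ let $v_\alpha=V$, and for $\alpha=\pm\varepsilon_i\pm\varepsilon_j$ let $v_\alpha=v$. For $\nu\in\mathbb{Z}^n$ we define
\begin{equation*}
	V_\nu(z)=\prod_\alpha\ \prod_{p=0}^{\langle\alpha,\nu\rangle-1}v_\alpha(q^pz^\alpha).
\end{equation*}
The word \emph{invariant} refers to the group of permutations and inversions of the $z_i$. A \emph{mirror} is an irreducible component of a hypersurface $q^pz_iz_j^{\pm1}=1$ or $q^pz_i^2=1$ with $p\in\mathbb{Z}$. We shall impose two conditions on invariant operators $D=\sum a_\nu T^\nu$ with rational coefficients. Both are preserved by composition.

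We call $D$ \emph{regular} if it preserves the invariant Laurent polynomials. This is equivalent to residue conditions of a familiar kind; cf.~\cite{GKV97}. If $H$ is a mirror, let $\nu^H$ be the vector such that, for $z\in H$, the point $q^{\nu^H}z$ is the image of $q^\nu z$ under the reflection belonging to $H$. For any other irreducible hypersurface let $\nu^H=\nu$. Then $D$ is regular if and only if the following holds for all $H$ and $\nu$:
\begin{itemize}
\item[(R)] if $\nu^H=\nu$, then $a_\nu$ has no pole along $H$; otherwise $a_\nu$ has at most a simple pole and $a_\nu+a_{\nu^H}$ has none.
\end{itemize}
Sufficiency is clear. For necessity, note that $q^\mu z$ and $q^\nu z$ lie in the same orbit for generic $z\in H$ only if $\mu\in\{\nu,\nu^H\}$. For each shift $\mu\neq\nu$ occurring in $D$ we can thus choose an invariant $f_\mu$ such that $f_\mu(q^\nu z)-f_\mu(q^\mu z)$ does not vanish along $H$ or, if $\mu=\nu^H$, vanishes to first order. (In the latter case $\sum_i(z_i+z_i^{-1})$ will do.) We obtain (R) by applying $D$ at the point $z$ to $\prod_\mu(f_\mu-f_\mu(q^\mu z))$, with and without the factor $\mu=\nu^H$.

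Next, an operator $L=\sum_jA_j(z)T^j$ in one variable, with coefficients rational over a field $\mathbb{K}$, is called \emph{$\gamma$-bounded} if $\sum_j\gamma^jA_jT^j$ preserves $\mathbb{K}[[z^{-1}]]$. Suppose that $\varrho(z)=\Xi(qz)/\Xi(z)$ is rational with $\varrho(\infty)\neq0,\infty$. Then $\varrho/\varrho(\infty)$ is a ratio of the same kind for a unit of $\mathbb{K}[[z^{-1}]]$. Hence $L$ is $\gamma$-bounded if and only if $\Xi^{-1}L\Xi$ is $\gamma/\varrho(\infty)$-bounded. Now let $L=A_1T+A_0+A_{-1}T^{-1}$ and $\varrho(\infty)=\gamma$. Testing on $1$, $z^{-1}$ and $z^{-2}$, we see that $L$ is $\gamma$-bounded if and only if, as $z\to\infty$,
\begin{equation}\label{bounded}
	A_{\pm1}=O(z^2),\qquad \gamma^2A_1-qA_{-1}=O(z),\qquad (L\Xi)/\Xi=O(1).
\end{equation}
We call $D$ $\gamma$-bounded if this is true of each operator in $z_1$ obtained by collecting the terms with fixed $(\nu_2,\ldots,\nu_n)$. We fix $\gamma_1$ with $\gamma_1^2=q\lim_{z\to\infty}V(1/z)/V(z)$ and put $\gamma_n=t^{1-n}\gamma_1$.

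\begin{proposition}\label{opProp}
There are invariant rational functions $U_r^{(n)}(z_1,\ldots,z_n)$, $0\leq r\leq n$, with $U_0^{(n)}=1$, such that the operators
\begin{equation*}
	D_r^{(n)}=\sum_{\nu\in\{0,\pm1\}^n,\ |\nu|\leq r}V_\nu(z)\,U^{(n-|\nu|)}_{r-|\nu|}\big((z_i)_{\nu_i=0}\big)\,T^\nu,\qquad r=1,\ldots,n,
\end{equation*}
are regular and $\gamma_n$-bounded, and commute with each other. At each step of the induction on $n$, an arbitrary constant may be added to $U_r^{(n)}$ for $r\geq1$.
\end{proposition}

\begin{proof}
We use induction on $n$. The part $\tilde D$ of $D_r^{(n)}$ with $\nu\neq0$ is already defined. Choose meromorphic functions with $\Gamma_\alpha(qz)=v_\alpha(z)\Gamma_\alpha(z)$, the same for all long roots, and let $\mathscr{G}$ be the product of $\Gamma_\alpha(z^\alpha)$ over $\alpha=\varepsilon_1$ and $\alpha=\varepsilon_1\pm\varepsilon_j$. The terms of $\tilde D$ with $\nu_1=1$ add up to
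\begin{equation}\label{top}
	\mathscr{G}^{-1}\,T_1\,D^{(n-1)}_{r-1}(z_2,\ldots,z_n)\,\mathscr{G},
\end{equation}
where $D_0^{(n-1)}=1$, and $\mathscr{G}$ is invariant in $z_2,\ldots,z_n$.

\emph{Step 1.} We claim that $\tilde D$ satisfies (R) whenever $\nu$ and $\nu^H$ are non-zero, and that $a_{0^H}$ has at most a simple pole. By induction, all poles lie on mirrors. If $\nu_l\neq0$ for an index $l$ that does not occur in the equation of $H$, the claim follows from \eqref{top}, invariance and the induction hypothesis. Otherwise a pole of $a_\nu$ along $H$ comes from $V_\nu$ and is simple. If it lies on $z_iz_j^{\pm1}=1$ or $z_i^2=1$, then (R) follows from invariance. For the remaining poles of $V_\nu$ we have $\nu^H=0$.

Similarly, \eqref{top} gives $\gamma_n$-boundedness in $z_2$ of the terms with $\nu_1=1$. Indeed, as $z_2\to\infty$,
\begin{equation*}
	v(z_1z_2)v(z_1/z_2)\to1,\qquad v(qz_1z_2)/v(z_1/z_2)\to t.
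\end{equation*}
By invariance, the boundedness condition holds for all $(\nu_2,\ldots,\nu_n)\neq0$. For $(\nu_2,\ldots,\nu_n)=0$ the first two conditions in \eqref{bounded} hold by the choice of $\gamma_n$.

\emph{Step 2.} For $\xi$ in general position let
\begin{equation*}
	\Xi_\xi=\prod_{i=1}^n\frac{(\xi z_i;q)_\infty(\xi/z_i;q)_\infty}{(\gamma_n\xi z_i;q)_\infty(\gamma_n\xi/z_i;q)_\infty},\qquad U_\xi=-\frac{\tilde D\,\Xi_\xi}{\Xi_\xi}.
\end{equation*}
The ratio $T_1\Xi_\xi/\Xi_\xi$ is rational and tends to $\gamma_n$ as $z_1\to\infty$. The operator $\tilde D+U_\xi$ annihilates the invariant function $\Xi_\xi$. By Step 1 and \eqref{bounded}, it is therefore $\gamma_n$-bounded, and it satisfies (R) outside the set $H_\xi$ where some $z_i^{\pm1}$ equals $\xi$ or $\gamma_n\xi/q$.

Use the coordinates $z_i+z_i^{-1}$ to view invariant rational functions as functions on $\mathrm{Sym}^n\mathbb{P}^1=\mathbb{P}^n$. Then $U_\xi-U_{\xi'}$ has no poles outside $H_\xi\cup H_{\xi'}$, not even along the hyperplane at infinity. The complements of $n+1$ sets $H_\xi$ cover $\mathbb{P}^n$. Since $H^1(\mathbb{P}^n,\mathscr{O})=0$, there is a rational function $U$ such that each $U-U_\xi$ is regular outside $H_\xi$. With $U_r^{(n)}=U$, the operator $D_r^{(n)}$ is regular and $\gamma_n$-bounded.

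\emph{Step 3.} Let $D=[D_r^{(n)},D_s^{(n)}]=\sum a_\nu T^\nu$. By \eqref{top} and induction, only $\nu\in\{0,\pm1\}^n$ occur. Let $\nu_1=1$, and consider $a_\nu/V_\nu$ as a function of $z_1$.

By (R), $a_\nu$ can have a pole only where $\nu^H\in\{0,\pm1\}^n$ and $\nu^H\neq\nu$. This happens exactly at the poles of $V_\nu$. The zeros of $V_\nu$ in $z_1$ are simple and do not lie on mirrors. Each of them is a zero of every product $V_{\nu'}(z)V_{\nu''}(q^{\nu'}z)$ with $\nu'+\nu''=\nu$, and hence of $a_\nu$. Finally, \eqref{bounded} and invariance give $a_\nu=O(z_1^{\pm2})$ as $z_1^{\pm1}\to\infty$. Thus $a_\nu/V_\nu$ does not depend on $z_1$. By invariance, for every $\nu$ the function $a_\nu/V_\nu$ depends only on the $z_i$ with $\nu_i=0$, and it equals $a_{-\nu}/V_{-\nu}$.

We finish with an argument of Oshima and Sekiguchi \cite{OS95}. Choose meromorphic functions with $\delta_\alpha(qz)/\delta_\alpha(z)=v_\alpha(z)/v_\alpha(1/qz)$, and let $W=\prod_{\alpha>0}\delta_\alpha(z^\alpha)$. Then
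\begin{equation}\label{weight}
	W(z)V_\nu(z)=W(q^\nu z)V_{-\nu}(q^\nu z).
\end{equation}
Hence the $D_r^{(n)}$ are formally symmetric with respect to $W$, and so is $D$ by the previous paragraph. As a commutator of symmetric operators, $D$ is also skew-symmetric. Therefore $D=0$.
\end{proof}

\subsection{Proof of Theorem \ref{exThm}}
We first treat generic data $(\eta,\kappa,X,B,C)$ and then pass to a limit. Since everything is even in $\eta$, we may take $\Re\eta<0$ in the first part.

\subsubsection*{Generic data}
Let $X(s)=[s+\sigma]^2$, $z_0=q^{\sigma+1/2}$ and $\Pi(1/z_0)=0$. Apart from this condition, we choose $\eta$, $\kappa$, $\sigma$ and $\Pi$ outside a countable union of hypersurfaces, so that no accidental zeros or poles occur below. We put $z_i=q^{y_i+\sigma}$, and let $z(\lambda)$ be the point with $y_i=s_i+\frac12$. It lies on no mirror.

If $\lambda\in\mathscr{P}_n$ and $\lambda+\nu\notin\mathscr{P}_n$, then $V_\nu(z(\lambda))$ contains a factor $V(1/z_0)=0$ or $v(1/t)=0$. Hence the matrices
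\begin{equation*}
	E_r(\lambda,\lambda+\nu)=\frac{V_\lambda(z(0))}{V_{\lambda+\nu}(z(0))}\,a_\nu(z(\lambda)),\qquad\text{where } D_r^{(n)}=\sum_\nu a_\nu T^\nu,
\end{equation*}
commute on $\mathscr{P}_n$. They satisfy (M1). Since $v(q^u)v(q^{-u-1})=F(u)$, they satisfy (M2). Property (M3) follows from \eqref{weight}. If $\nu_1=1$, the factors of $V_\nu(z(\lambda))$ whose roots involve the index $1$ cancel against the prefactor, which gives (M4). Moreover,
\begin{equation}\label{wi}
	E_1(\lambda,\lambda+\varepsilon_i)E_1(\lambda+\varepsilon_i,\lambda)=c(s_i+1)\prod_{j\neq i}F(y_i-y_j)\Phi(y_i+y_j),
\end{equation}
where $c(s)=V(q^{-1/2}Z)V(q^{-1/2}Z^{-1})$ and $Z=q^{s+\sigma}$. The left-hand side equals $\psi_{\{i\}}(\lambda)^2h_{\lambda+\varepsilon_i}/h_\lambda$, so we obtain \eqref{norms}.

By (R) and \eqref{bounded}, $U_1^{(n)}$ belongs to $\mathscr{H}^{\otimes n}$ as a function of the $y_i$. In particular, $U_1^{(1)}=\bar S$ for some $S\in\mathscr{U}$. We claim that $Q=S^2-4c/\omega$ lies in $\mathscr{U}$.

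This function is even in $s+\sigma$, and its poles have order at most four and lie at the zeros $s_0$ of $X'$. If $V(q^{-1/2}Z)\sim r/(s-s_0)$, then (R) gives $S\sim[1]r/(s-s_0)^2$. Also $c\sim-r^2/(s-s_0)^2$ and $\omega\sim-4(s-s_0)^2/[1]^2$. So the poles of $Q$ are at most double. As $Z\to\infty$, the choice of $\gamma_1$ gives
\begin{equation*}
	(q^{1/2}\gamma_1)^{\pm1}V(q^{-1/2}Z^{\pm1})=\mathsf{a}Z^2+\mathsf{a}_\pm Z+O(1)
\end{equation*}
with the same $\mathsf{a}$ for both signs. Boundedness gives $U_1^{(1)}=-\gamma_1V(z)-\gamma_1^{-1}V(1/z)+O(1)$, and hence $S=-2\mathsf{a}Z^2-(\mathsf{a}_++\mathsf{a}_-)Z+O(1)$. Since $\omega=1+O(Z^{-2})$, we get $Q=O(Z^2)$, which proves the claim.

We have thus constructed extensions of certain sequences of quartic type, whose data we call \emph{generic}. For fixed $\eta$, $\kappa$ and $\sigma$, the polynomial $\Pi$ and the free constant in $U_1^{(1)}$ provide nine parameters, and $(S,Q)$ determines them up to finitely many choices. The pairs $(B,C)$ with $R(0)=0$ form an irreducible variety of dimension nine. Hence the generic data are dense, in the usual topology, among all data with $R(0)=0$. Here an affine change of $X$ is absorbed in $B$ and $C$.

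\subsubsection*{The diagonal of $E_1$}
Consider a sequence of generic data along which $(\eta,\kappa,X,B)$ converges, with a limit satisfying \eqref{standing}. The functions
\begin{equation}\label{basis}
	\prod_{i=1}^n\frac{X(y_i)^{j_i}}{X'(y_i-\frac12)X'(y_i+\frac12)},\qquad 0\leq j_i\leq4,
\end{equation}
form a basis of $\mathscr{H}^{\otimes n}$, also in the limit. For $n\geq2$ we normalise $U_1^{(n)}$ to vanish at a fixed point in general position. We claim that its coefficients in this basis remain bounded.

This is clear for $n=1$. For $n\geq2$, the coefficients of $T_1T_2^{\pm1}$ in $[D_1^{(n)},D_2^{(n)}]=0$ give \eqref{I} and \eqref{II} as identities in $y_1$ and $y_2$. Here $\phi=\Phi$, $d=U_1^{(n)}$, and $\tilde b$ and $b$ are the function $U_1^{(n-1)}$ with $y_2$, respectively $y_1$, omitted. By induction, $U_1^{(n)}(y_1+2,y_2,\ldots)-U_1^{(n)}(y_1,y_2,\ldots)$ remains bounded at points in general position. If the coefficients were unbounded, we could divide by the largest one and pass to a subsequence. The limit would be a non-zero symmetric element of $\mathscr{H}^{\otimes n}$ with period $2$ in $y_1$. It would thus be constant, contradicting the normalisation.

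We record a consequence for later use.

\begin{lemma}\label{refLemma}
For every $X$ and all $S,Q\in\mathscr{U}$ there is a function $d_S\in\mathscr{H}\otimes\mathscr{H}$, depending linearly on $S$, such that \eqref{I}, \eqref{II} and \eqref{W} hold identically in $y_1$ and $y_2$ with
\begin{equation*}
	\phi=\Phi,\qquad d=d_S,\qquad \tilde b=b=\bar S,\qquad \tilde c=c=\tfrac14\omega(S^2-Q).
\end{equation*}
\end{lemma}

\begin{proof}
For generic data this is Lemma \ref{twoVarLemma} with $\rho=\frac12$, applied to the extension constructed above. The identities are unchanged if a constant is added to $c$ and $\tilde c$, so the condition $R(0)=0$ can be dropped. The general case follows by taking limits along a subsequence. The linear equations \eqref{I} and \eqref{II} determine a rational $d$ up to a constant, which gives linearity.
\end{proof}

\subsubsection*{Passage to the limit}
Let $(p_m)$ satisfy the assumptions of the theorem. We may assume that $X(0)=0$. Then $B(0)=\theta X'(0)$ and $C(0)=\theta^2$ for some $\theta$. If $X'(0)=0$, then $c(0)=C(0)/4X'(\frac12)^2$, and we take $\theta=2\beta X'(\frac12)$. We approximate by generic data in such a way that $\theta$ also converges.

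The recurrence coefficients then converge to those of $(p_m)$. Only the two modified ones need checking. For $c_1$, note that $R$ is a polynomial in $X$ without constant term and that $X(1)=[1]X'(\frac12)$. On the other hand, if $X'(\frac12)=0$ then $X(s)/X'(s-\frac12)\to[1]/2$ as $s\to1$. This accounts for the factor $2$. For $b_0$, write $X=\alpha([s+\sigma]^2-[\sigma]^2)$ with $\sigma\to0$. The polar part of $S$ at $-\sigma$ is $(\sigma\theta/2\alpha+O(\sigma^2))/[s+\sigma]^2$. Since the image of $[y]^{-2}$ under $S\mapsto\bar S$ is $1/[y-\frac12][y+\frac12]$, its contribution to $b_0$ tends to $\theta/2\alpha[1]=\beta$.

By \eqref{standing} and \eqref{adm}, the numbers $\psi_I(\lambda)$ and $h_\lambda$ have finite non-zero limits. We normalise $E_r^{(k)}(0,0)=0$ for $r\geq2$, and show by induction on the number of variables that each entry of each $E_r$ remains bounded. A diagonal subsequence then converges to matrices satisfying the conditions of Lemma \ref{matrixLemma}, and the theorem follows.

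The off-diagonal entries of $E_1$ converge, by (M2) and (M3). The diagonal entries are values of $U_1^{(n)}$. By \eqref{adm}, the denominators in \eqref{basis} stay away from zero unless $\lambda_n=0$ and $\sigma\to0$. In that case (R) shows that
\begin{equation*}
	U_1^{(n)}-b(s_n)\prod_{i<n}F(s_i+\sigma)
\end{equation*}
is holomorphic in $s_n$ in a fixed disc about $0$. It is bounded on the boundary of the disc, hence at $s_n=0$. Since $b_0$ is bounded, so is the diagonal entry.

Now let $r\geq2$. The entries $E_r(\lambda,\mu)$ with $\lambda_1\neq\mu_1$ are bounded by (M3), (M4) and induction. Let $\lambda_1=\mu_1$. The $(\lambda,\mu+\varepsilon_1)$ entry of $[E_1,E_r]=0$ shows that $E_r(\lambda+\varepsilon_1,\mu+\varepsilon_1)-E_r(\lambda,\mu)$ is bounded. The same holds with $\lambda$ and $\mu$ interchanged. By (M3),
\begin{equation}\label{ratio}
	E_r(\lambda,\mu)\Big(\frac{h_{\mu+k\varepsilon_1}}{h_{\lambda+k\varepsilon_1}}-\frac{h_\mu}{h_\lambda}\Big)
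\end{equation}
is therefore bounded for every $k\geq0$. Suppose that the second factor tends to zero for all $k$. We show that $\lambda=\mu$.

For the limiting data put
\begin{equation*}
	\pi(y)=\prod_{j\geq2}\frac{X(y)-X(y_j(\mu))}{X(y)-X(y_j(\lambda))}.
\end{equation*}
Since $X(y)-X(y')=[y-y']X'(\frac{y+y'}2)$, formula \eqref{wi} with $i=1$ gives
\begin{equation*}
	\pi(y+\kappa)\pi(y+1-\kappa)=\pi(y)\pi(y+1).
\end{equation*}
If $\pi\neq1$, then $\log\pi$ behaves like a multiple of $y^{-p}$ or $q^{\pm py}$, with $p\geq1$, as $X(y)\to\infty$. The leading term of the identity then gives $\tau=0$ or $[p\kappa][p(1-\kappa)]=0$, which is excluded. So $\pi=1$. By \eqref{adm}, the numbers $s_j(\lambda)$ and $s_j(\mu)$, $j\geq2$, then agree up to order and up to zeros of $[\,\cdot\,]$. If $i$ is the last index with $\lambda_i\neq\mu_i$, say $\lambda_i<\mu_i$, we get $[\mu_j-\lambda_i+\kappa(i-j)]=0$ for some $j\leq i$. This contradicts \eqref{standing}.

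Hence \eqref{ratio} shows that all off-diagonal entries of $E_r$ are bounded. Finally, the $(\lambda,\lambda+\varepsilon_i)$ entry of $[E_1,E_r]=0$ bounds the differences of the diagonal entries, and $E_r(0,0)=0$. This concludes the proof of Theorem \ref{exThm}. \qed

\subsection{Proof of Theorem \ref{necThm}}
The third variable is used only to determine the function $\phi$ in Lemma \ref{twoVarLemma}. After that we solve \eqref{Z} and \eqref{W}.

\begin{lemma}\label{phiLemma}
Consider an extension to three variables. Then
\begin{equation*}
	E_1^{(2)}\big((k,m),(k,m-1)\big)=c_mA(k+m),\qquad k\geq m\geq1,
\end{equation*}
where for large $l$ either $A(l)=K$ or $A(l)=KF(l+\kappa+2\sigma)$, with constants $K\neq0$ and $\sigma$.
\end{lemma}

\begin{proof}
For $\nu\in\{0,\pm1\}^3$ let $a_\nu T^\nu$ be the term of $E^{(3)}_{|\nu|}$ with shift $\nu$. We write $\bar1$ for $-1$. If $\nu'$ is obtained from $\nu$ by replacing some entries by zero, then $a_{\nu'}T^{\nu'}$ commutes with $a_\nu T^\nu$. Indeed, by (M1) their commutator is the term of $[E_{|\nu'|},E_{|\nu|}]$ with shift $\nu+\nu'$.

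Put $j=\lambda_1+\lambda_3$, $l=\lambda_2+\lambda_3$ and $u=j-l+\kappa$. By (M2) and (M4),
\begin{equation*}
	a_{100}=a_{110}=1,\qquad a_{010}=F(u-1),\qquad a_{11\bar1}=c_{\lambda_3},
\end{equation*}
and $a_{10\bar1}$ is the entry of $E_1^{(2)}$ in the statement. Its commutation with the term $11\bar1$ gives $a_{10\bar1}=c_{\lambda_3}A(l)$, and $A(l)\neq0$ by (M3).

From now on $\lambda_1-\lambda_2$, $\lambda_2-\lambda_3$ and $\lambda_3$ are large. In the same way as above, $a_{00\bar1}/c_{\lambda_3}$ and $a_{01\bar1}/c_{\lambda_3}$ depend only on $(j,l)$. The pairs $(00\bar1,10\bar1)$, $(00\bar1,01\bar1)$ and $(010,01\bar1)$ then give, in turn,
\begin{equation*}
	a_{00\bar1}=c_{\lambda_3}A(l)G(j),\qquad a_{01\bar1}=c_{\lambda_3}G(j)G_0(u),\qquad G_0(u)=KF(u-1),
\end{equation*}
for some non-vanishing sequence $G$ and some constant $K$. The coefficient of $T_1T_2T_3^{-1}$ in $[E_1,E_2]=0$ now reads
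\begin{multline}\label{triple}
	\big(A(l)-KF(u-1)\big)\big(G(j)-F(u)\big)\\
	=\big(A(l+1)-KF(u)\big)\big(G(j+1)-F(u-1)\big).
\end{multline}
This is a lattice version of a functional equation studied by Bruschi and Calogero \cite{BC87}.

Suppose that $K=0$. Using three values of $l$ we can eliminate $G(j)$ and $G(j+1)$. We obtain a linear relation between the three rational functions $A(l)F(u)-A(l+1)F(u-1)$ of $j$. This is impossible, since the one with the largest $l$ in the relation has a pole at $u=1$ that the others lack. Thus $K\neq0$.

Next, regard \eqref{triple} for two values $l>l'+2$ as a linear system for $G(j)$ and $G(j+1)$. Its determinant is rational in $j$, and its residue at $j=l+1-\kappa$ is a non-zero multiple of $A(l'+1)-KF(l-l'+1)$. This is non-zero for suitable $l$. Hence $G$ agrees with a rational function for large $j$, and \eqref{triple} holds identically in $j$ for each large $l$. The residue at $u=1$ gives $A(l+1)=KG(l+1-\kappa)$.

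Write $G(y-\kappa)=1+\tau\chi(y)$ and $\vartheta(u)=1/[u][u+1]$. Then, identically in $y$ and $l$ and with $u=y-l$,
\begin{equation*}
	\big(\chi(l)-\vartheta(u-1)\big)\big(\chi(y)-\vartheta(u)\big)=\big(\chi(l+1)-\vartheta(u)\big)\big(\chi(y+1)-\vartheta(u-1)\big).
\end{equation*}
If $\chi$ has poles, choose a pole $y_0$ such that $y_0+1$ is not a pole. The first factor must vanish at $y=y_0$, so that $\chi(l)=\vartheta(l-y_0)$ and $A(l)=KF(l-y_0)$.

If $\chi$ has no poles, it is a polynomial in $y$ or a Laurent polynomial in $q^y$. Suppose it is not constant, and let $y$ tend to infinity in a direction in which $\chi$ is unbounded. For $\eta=0$ we get $\chi(l)=\chi(l+1)$. For $\eta\neq0$ we get $\chi(l)=q^p\chi(l+1)$, where $q^{py}$, $p\neq0$, is the dominant term of $\chi$, so that $\chi$ is a multiple of $q^{-py}$. Both conclusions are contradictory. Hence $A$ is constant for large $l$.
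\end{proof}

We can therefore apply Lemma \ref{twoVarLemma} with $\rho=\sigma+\frac12$ in one of two cases:
\begin{itemize}
\item[(A)] $\phi=K$. We put $\sigma=0$, and $X(y)=y$ if $\eta=0$, $X(y)=q^y$ otherwise.
\item[(B)] $\phi=KF$. We put $X(y)=[y]^2$.
\end{itemize}
In both cases $\phi=K\Phi$. In case (B) we may change $2\sigma$ by a period of $F$. We do this so that, if $[2\sigma+j]=0$ for an integer $j$, then $2\sigma=-j$. We write $\delta_a$ for the indicator function of the point $a$.

\begin{lemma}\label{solveLemma}
Let $g$ be a function on $\Gamma=\sigma+\mathbb{N}$ or $\Gamma=\sigma+\frac12+\mathbb{N}$, and let $f$ be a function on a progression $y_1=y_*+k$, $k$ large. Suppose that, for each $y_2\in\Gamma+1$ and all large $k$,
\begin{equation*}
	\mathscr{L}[f,g]=N+(-1)^kN',
\end{equation*}
where $N'$ is rational in $y_1$. Assume that $N=0$, or that $\eta=0$, $K\neq1$ and $N$ is a polynomial of degree at most two. Then there is a rational function $f_0$, equal to $f$ for large $k$ if $N'=0$, with the following properties.
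\begin{enumerate}
\item If $K\neq1$, then $g=f_0$ on $\Gamma$, and $f_0$ is even in case {\rm (B)}. For $\eta\neq0$ it is constant. For $\eta=0$ it is a polynomial of degree at most four, and at most two if $N=0$.
\item If $K=1$, then $f_0\in\mathscr{H}$ and $g=f_0$ on $\Gamma$, except in case {\rm (B)} with $\frac12\in\Gamma$. In that case $f_0$ is regular at $\pm\frac12$ and $g=f_0+\beta(\delta_{1/2}-\delta_{-1/2})$ for a constant $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
As functions of $y_2$, the coefficients $\ell_j(y_1,y_2)$ are linearly independent: only $\ell_1$ has a pole at $u=-2$, only $\ell_{-1}$ has one at $u=2$, and $\ell_0\neq0$. Using three suitable values of $y_2$ we can solve for $f$. We find that $f=f_0+(-1)^kf_1$ for large $k$, with $f_0$ and $f_1$ rational, and $f_1=0$ if $N'=0$. Separating even and odd $k$, we get
\begin{equation}\label{f0g}
	\mathscr{L}[f_0,g]=N\quad\text{identically in $y_1$, for each }y_2\in\Gamma+1.
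\end{equation}
The residue at $u=-2$ shows that $g=f_0$ far out in $\Gamma$. Hence $\mathscr{L}[f_0,f_0]=N$ identically. In case (B), the residue at $w=-2$ shows that $f_0$ is even.

\emph{Poles.} Let $a$ be a pole of $f_0$ such that no $a-j$, $j\geq1$, is a pole. Then $\ell_1(a-1,y_2)=F(a-y_2)-\phi(a+y_2)$ must vanish for all $y_2$. This forces $\phi=F$. In that case $F(a-y_2)-F(a+y_2)$ equals $[2a+1]$ times a function that is finite and non-zero for generic $y_2$. So the pole is simple and $[2a+1]=0$. By evenness, the last pole in $a+\mathbb{N}$ is simple and is a zero of $[2y-1]$, so it is $a+1$. Thus $f_0$ has no poles unless $\phi=F$, and then only those allowed in $\mathscr{H}$.

\emph{Growth.} Fix $y_2$ and let $y_1$ tend to infinity. The terms of $\mathscr{L}[f_0,f_0]$ containing $f_0(y_2+j)$ stay bounded. Suppose that $f_0\sim y^p$ (if $\eta=0$) or $f_0\sim q^{py}$ (if $\eta\neq0$). Up to a factor that is non-zero for generic $y_2$, the remaining terms have the following leading behaviour:
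\begin{equation*}
\begin{array}{lll}
	 & \eta=0 & \eta\neq0\\[2pt]
	K\neq1: & p(p-1)y_1^{p-2} & (q^p-1)^2q^{py_1}\\[2pt]
	K=1,\ \text{(A)}: & (p-3)(p-4)y_1^{p-4}\quad & (q^{p-1}-1)(q^{p-2}-1)q^{(p-1)y_1}\\[2pt]
	K=1,\ \text{(B)}:\quad & (p-4)(p-6)y_1^{p-5} & (q^{p-1}-1)(q^{p-2}-1)q^{(p-1)y_1}
\end{array}
\end{equation*}
The last column refers to $q^{y_1}\to\infty$ and follows from $F(u)-1\sim4\eta^2\tau q^{-u-1/2}$; the other direction is symmetric. For $\eta=0$ and $K=1$, the terms in question are $\tau M(y_2)$ in case (A) and $\tau(M(y_2)-M(-y_2))$ in case (B). Here $M(y_2)$ is $u$ times the central second difference in $y_1$ of $f_0(y_1)/(u^3-u)$, from which the two entries are read off. The table gives the asserted bounds on $f_0$.

\emph{The remaining values of $g$.} Let $\mathsf{m}_j(y_2)$ be the coefficient of $g(y_2+j)$ in \eqref{f0g}. The coefficient $\mathsf{m}_{-1}=\phi(w-2)-F(u+1)$ vanishes identically in $y_1$ only if $\phi=F$ and $[2y_2-3]=0$. Outside the exceptional case, $f_0$ has no poles on $\Gamma$, and downward induction gives $g=f_0$ on $\Gamma$.

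In the exceptional case the induction gives $g=f_0$ for $y\geq\frac32$. At $y_2=\frac32$ the coefficient $\mathsf{m}_{-1}$ has a simple zero. Comparing \eqref{f0g} with the limit of $\mathscr{L}[f_0,f_0]=0$ as $y_2\to\frac32$, we see that $f_0$ has no pole at $\frac12$, nor by evenness at $-\frac12$. We have
\begin{equation*}
	\mathsf{m}_{-1}(\tfrac12)=\mathsf{m}_0(\tfrac12)\neq0,\qquad \mathsf{m}_{-j}(-y_2)=-\mathsf{m}_j(y_2).
\end{equation*}
The equation at $y_2=\frac12$ therefore shows that $g-f_0$ takes opposite values at $\pm\frac12$. These values drop out of the equations at $y_2=-\frac12$ and $y_2=-\frac32$, so the induction continues.
\end{proof}

We now complete the proof. Apply Lemma \ref{solveLemma} to \eqref{Z}. This determines $b_m$ for all $m$ and $\tilde b_k$ for large $k$. Equations \eqref{I} and \eqref{II} then determine $d$, for $k-m$ large, up to a constant and a multiple of $(-1)^{k+m}$. The latter contributes to \eqref{W} only a term of the form $(-1)^kN'$.

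\subsubsection*{The case $K\neq1$}
For $\eta\neq0$ the sequence $b_m$ is constant, and Lemma \ref{solveLemma} applies to \eqref{W} with $N=0$. So $c_m$ is constant for $m\geq0$, which contradicts $c_0=0\neq c_1$.

For $\eta=0$ the function $f_0$ is a combination of $1$, $y^2$ and, in case (A), $y$. For these three functions, \eqref{I} and \eqref{II} are solved by $d=0$, $d=\frac12(w^2+Ku^2)$ and $d=w$, respectively. Hence the lemma applies to \eqref{W} with $N$ of degree at most two. Thus $b_m$ and $c_m$ are polynomials in $m\geq0$ of degrees at most two and four, and $c_0=0$. Such a sequence is of quartic type with $X(s)=s$.

\subsubsection*{The case $K=1$}
Here $f_0=\bar S$ for some $S\in\mathscr{U}$. We subtract from \eqref{W} a solution supplied by Lemma \ref{refLemma} with the same $b$ and $\tilde b$, and apply Lemma \ref{solveLemma} with $N=0$ to the difference. Put $y=m+\sigma$, and recall that $\mathscr{H}=\omega\,\mathscr{U}$. Below, $\mathsf{c}$ denotes a function $\frac14\omega(S^2-Q)$ with $Q\in\mathscr{U}$.

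Suppose first that we are in case (A), or in case (B) with $2\sigma\notin\{1,0,-1,\ldots\}$. No poles are met, and we obtain $b_m=\bar S(y+\frac12)$ and $c_m=\mathsf{c}(y)$ for all $m\geq0$. In particular, $\mathsf{c}(\sigma)=0$.

Suppose next that we are in case (B) with $\sigma\in\frac12-\mathbb{N}$. Again $b_m=\bar S(y+\frac12)$. We subtract the solution with $Q=S(\frac12)^2$, which is regular at $\pm\frac12$. We obtain
\begin{equation*}
	c_m=\mathsf{c}(y)+\beta\big(\delta_{1/2}(y)-\delta_{-1/2}(y)\big),
\end{equation*}
where $\mathsf{c}$ is regular at $\pm\frac12$. For $\sigma=\frac12$ this gives $c_m=\mathsf{c}(y)$ for $m\geq1$. For $\sigma=-\frac12$ the condition $c_0=0$ gives $c_1=2\mathsf{c}(\frac12)$.

Suppose finally that we are in case (B) with $\sigma\in-\mathbb{N}$. Then $S$ is regular at $0$ and
\begin{equation*}
	b_m=\bar S(y+\tfrac12)+\beta\big(\delta_0(y)-\delta_{-1}(y)\big).
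\end{equation*}
To find a solution with these values, apply Lemma \ref{refLemma} to $S+\epsilon\beta[1]/[y]^2$ and $Q=0$, on the lattice translated by $\epsilon$, and let $\epsilon\to0$. The values of $d$ converge, because $d_S$ is linear in $S$ and has only simple poles. The values of $b$ converge to the $b_m$, and those of $c$ converge to $\frac14\omega S^2-\beta^2\delta_0$. Subtracting this solution, we obtain
\begin{equation*}
	c_m=\mathsf{c}(y)-\beta^2\delta_0(y).
\end{equation*}
For $\sigma=0$ the condition $c_0=0$ gives $\beta^2=\mathsf{c}(0)$.

In the last two situations, if $2\sigma\leq-2$ then the evenness of $\mathsf{c}$ gives $c_{-2\sigma}=c_0=0$, which is impossible. In all remaining cases we replace $X(s)$ by $X(s+\sigma)$. Then $X'(j/2)\neq0$ for $j\geq2$. We also have $R(0)=0$: this follows from $\mathsf{c}(\sigma)=0$ in the first situation, from the regularity of $\mathsf{c}$ at $\pm\frac12$ in the second, and from the regularity of $S$ at $0$ in the third. Hence $(p_m)$ is of quartic type. This concludes the proof of Theorem \ref{necThm}. \qed

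\subsection{Proof of Corollary \ref{boundedCor}}
By Theorems \ref{necThm} and \ref{exThm}, we must find the sequences of quartic type with $\eta=0$ and bounded coefficients. If $X(s)=s$, then $c$ is a bounded polynomial with $c(0)=0$, which is impossible. So $X=y^2$ with $y=s+\sigma$, and boundedness forces $S$ and $Q$ to lie in the span of $1$ and $y^{-2}$. After a translation of $x$, the condition $R(0)=0$ gives
\begin{equation*}
	b_m=\frac{\beta\sigma}{y(y+1)},\qquad c_m=\frac{(y^2-\sigma^2)(\theta y^2-\beta^2)}{y^2(4y^2-1)},\qquad y=m+\sigma,
\end{equation*}
for some constants $\beta$ and $\theta$. Here $b_0$ and $c_1$ are understood by continuity in $\sigma$. If $\theta\neq0$, we rescale $x$ so that $\theta=1$. These are then the recurrence coefficients of the Jacobi polynomials with parameters $\sigma\mp\beta$. If $\theta=0$, then $\beta\neq0$, and we rescale so that $\beta=-1$. We then obtain the Bessel polynomials with $a=2\sigma+2$. Conversely, these formulae show that both families are of quartic type. \qed

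\end{document}
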